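\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The Diameter of Random Hyperbolic Graphs with Arbitrary Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random hyperbolic graph of Krioukov et al.~\cite{KPKVB10}, each of $n$ vertices receives a radial coordinate with density proportional to $\sinh(\alpha r)$ on $[0,R]$ and a uniform angle, and vertices at hyperbolic distance at most $R$ are adjacent. For $\frac12<\alpha<1$ and $R=2\log n+C$, Kiwi and Mitsche~\cite{KM15} proved that the diameter is polylogarithmic, and M\"uller and Staps~\cite{MS19} improved the bound to $O(\log n)$. We prove that the randomness of the angles is not needed. For every $\alpha<1$, every $R$ and \emph{every deterministic choice of the angles}, all components have diameter $O(\log n)$, with an exponential tail and a constant depending only on $\alpha$. We also determine all radial distributions with this property: it holds exactly when the radial mass grows at a uniformly smaller exponential rate than hyperbolic area. For every other radial distribution, including the case $\alpha=1$, some choice of $R$ and of the angles produces a component of polynomial diameter.
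\end{abstract}

\section{Introduction}\label{sec:intro}
A model of large networks is most convincing when its predictions do not depend on assumptions that real networks are known to violate. In the model of Krioukov et al.~\cite{KPKVB10}, vertices are points of a hyperbolic disc. The radial coordinate of a vertex represents its popularity, and the angle between two vertices measures how dissimilar they are. The resulting graphs have power law degrees and high clustering~\cite{GPP12}, and the model has been fitted to the Internet~\cite{BPK10}. In such fits, however, the angles are far from uniform, because vertices gather in communities. Several variants of the model with non-uniform angles have been proposed for this reason~\cite{ZBBK15,GSB18,MC18}. It is natural to ask which part of the randomness is responsible for the small diameter. We show that the radial coordinates alone account for it.

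We let an adversary choose the angles and the size of the disc, and we allow any radial distribution. Let $M(r)$ be the mass of $[0,r]$ under a nonzero, locally finite measure on $[0,\infty)$. Given $R>0$ with $M(R)>0$ and $\theta=(\theta_1,\dots,\theta_n)\in[0,2\pi)^n$, the graph $G_{M,R}(\theta)$ on $n$ vertices is built as follows.
\begin{itemize}
\item Vertex $v$ has polar coordinates $(r_v,\theta_v)$. The radii $r_v\in[0,R]$ are independent, with distribution function $M(r)/M(R)$.
\item Distinct vertices $u,v$ are adjacent if their hyperbolic distance $d$, given by
\begin{equation}\label{eq:cosh}
\cosh d=\cosh(r_u-r_v)+2\sinh(r_u)\sinh(r_v)\sin^2\big(\tfrac12(\theta_u-\theta_v)\big),
\end{equation}
is at most $R$.
\end{itemize}
The usual model $G_{\alpha,C}(n)$ of~\cite{GPP12} is obtained by taking $M_\alpha(r)=\cosh(\alpha r)-1$, $R=2\log n+C$, and independent uniform angles. If the adversary also chose the radii, we would obtain the strongly hyperbolic unit disk graphs of~\cite{BFKS23}. That class contains the path on $n$ vertices, so some randomness is indispensable.

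The problem of finding the diameter of $G_{\alpha,C}(n)$ was posed in~\cite{GPP12}. For $\frac12<\alpha<1$, Kiwi and Mitsche~\cite{KM15} gave a polylogarithmic upper bound and found components of diameter $\Omega(\log n)$. Friedrich and Krohmer~\cite{FK18} lowered the upper bound to $O(\log^{1/(1-\alpha)}n)$. M\"uller and Staps~\cite{MS19}, whose result is the closest to ours, obtained the correct order $O(\log n)$, and did so also for $\alpha=1$ when the average degree is large. Benjert, Lakis, Lengler and Ravi~\cite{BLLR25} extended their theorem to threshold geometric inhomogeneous random graphs in any dimension. All these works take the positions to be uniform. Bringmann, Keusch and Lengler~\cite{BKL16} proved a polylogarithmic bound for very general ground spaces, but they assume that positions are independent and that the expected degree of a vertex is proportional to its weight wherever the vertex lies. We are not aware of an earlier bound that holds for arbitrary angles.

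\medskip
\textbf{Notation.} We write $\diam(G)$ for the largest graph distance between two vertices in the same component of $G$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, and $n\ge2$ throughout.

\subsection{Results}
The behavior of the diameter is decided by a single number. Define the \emph{growth index} $\ind(M)\in[0,\infty]$ as the infimum of those $a>0$ for which there are $\kappa\ge1$ and $r_0$, with $M(r_0)>0$, such that
\begin{equation}\label{eq:growth}
M(r')\le\kappa\, e^{a(r'-r)}M(r)\qquad\text{for all } r_0\le r\le r'.
\end{equation}
This is the upper Matuszewska index of $x\mapsto M(\log x)$; see~\cite{BGT87}. Since $M_\alpha(r)=\frac12e^{\alpha r}(1-e^{-\alpha r})^2$, we have $\ind(M_\alpha)=\alpha$. In particular, hyperbolic area has index $1$.

Our main result (see Theorem~\ref{thm:upper}) is that if $\ind(M)<1$, then there is a constant $A=A(M)$ such that, for all $n$, $R$, $\theta$ and $x\ge0$,
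\[
\Pr\big(\diam(G_{M,R}(\theta))>A(\log n+x)\big)\le e^{-x}.
\]
The angles may be clustered, fractal, or drawn from any joint distribution independent of the radii. The average degree may be bounded, diverge or vanish. The statement contains the upper bounds of~\cite{KM15,FK18}, and that of~\cite{MS19} for $\alpha<1$, now with a constant that does not depend on $C$. By the lower bound of~\cite{KM15}, the order $\log n$ cannot be improved.

The condition on $M$ is also necessary, and it fails in a strong way. If $\ind(M)\ge1$, then for suitable $R$ and $\theta$ the diameter is a.a.s.\ at least $n^{c}$, for an absolute constant $c>0$ (see Theorem~\ref{thm:lower}). Thus, for every radial distribution, the worst-case diameter is either at most logarithmic or at least polynomial (see Corollary~\ref{cor:dichotomy}). In the usual family the threshold is $\alpha=1$, and $\alpha=1$ itself lies on the polynomial side.

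The proofs in~\cite{MS19,BLLR25} tile the space by boxes that are very likely to contain a vertex, and take a union bound over connected sets of empty boxes. For arbitrary angles no such tiling is available. We use instead the Cartesian tree of the radii~\cite{Vui80,AS89}, whose distribution does not depend on the angles. Its nodes are the \emph{gaps} left between consecutive vertices as the vertices are revealed from the center outwards. We show that a long shortest path forces many gaps to be crossed, and that a gap can be crossed only if the vertices inside it have enough total weight. When $\ind(M)<1$, a typical gap fails this test with probability bounded away from zero. That probability is too small for a union bound. The key point is that none is needed: the gaps that must be crossed can be identified before looking inside them, so a supermartingale argument applies.

\subsection{Organization}
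Section~\ref{sec:prelim} sets up the geometry and the tree of gaps. Section~\ref{sec:upper} proves the logarithmic upper bound, and Section~\ref{sec:lower} the polynomial lower bound.

\section{Conventions and preliminaries}\label{sec:prelim}
The \emph{weight} of a point with radius $r\in[0,R]$ is $w=e^{(R-r)/2}\ge1$. It is well known that the adjacency threshold is roughly a product of weights (see~\cite{GPP12,FM18}). We need a version that is uniform in all parameters.

\begin{lemma}\label{lem:geometry}
For each $R$ there is a symmetric function $g$, nondecreasing in each argument, with
\[
ww'\le g(w,w')\le\pi ww',
\]
such that points with weights $w,w'$ at angular distance $\phi\in[0,\pi]$ are adjacent if and only if $e^{R/2}\phi\le g(w,w')$. Moreover, adjacency implies $\sin(\phi/2)\le e^{-R/2}ww'$.
\end{lemma}
\begin{proof}
Let $r,r'$ be the radii. If $r+r'\le R$, that is, if $ww'\ge e^{R/2}$, then the points are always adjacent, and we set $g=\pi ww'$. Otherwise, by~\eqref{eq:cosh}, they are adjacent exactly when $\phi\le\phi_R$, where
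\begin{equation}\label{eq:phiR}
\sin^2(\phi_R/2)=\frac{\sinh\frac{R+r-r'}{2}}{\sinh r}\cdot\frac{\sinh\frac{R-r+r'}{2}}{\sinh r'},
\end{equation}
and we set $g=e^{R/2}\phi_R$. The number $b=\frac12(R+r-r')$ lies in $[r/2,r]$, so $\sinh b/\sinh r$ lies between $\frac12e^{b-r}$ and $e^{b-r}=e^{-R/2}ww'$. The same holds for the second factor. Hence $\frac12ww'\le e^{R/2}\sin(\phi_R/2)\le ww'$, and the stated inequalities follow from $\phi_R/\pi\le\sin(\phi_R/2)\le\phi_R/2$.

A ball of radius $R$ centered at a point of the disc is convex and contains the origin. So moving a point radially inwards preserves its adjacencies, and $\phi_R$ is nondecreasing in the weights. As $g\le\pi e^{R/2}$ in the second case and $g\ge\pi e^{R/2}$ in the first, $g$ is nondecreasing.
\end{proof}

We generate the radii from independent standard exponential \emph{clocks} $T_v$, by setting $r_v=\rho(T_v)$, where
\[
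\rho(\tau)=\min\{r\ge0: M(r)\ge(1-e^{-\tau})M(R)\}.
\]
The weight of $v$ is $w_v=\omega(T_v)$, where $\omega(\tau)=e^{(R-\rho(\tau))/2}$ is nonincreasing. We call $u$ \emph{older} than $v$ if $T_u<T_v$; in that case $w_u\ge w_v$. The growth index enters the upper bound only through the next estimate.

\begin{lemma}\label{lem:decay}
Suppose that~\eqref{eq:growth} holds with $a=1/\beta$. If $\rho(\tau)>r_0$ and $\sigma\ge\tau$, then
\[
\frac{\omega(\sigma)^2}{\omega(\tau)^2}\le\Big(\frac{2\kappa\tau}{\min\{\sigma,1\}}\Big)^{\beta}.
\]
\end{lemma}
\begin{proof}
We have $M(r)\le\tau M(R)$ for $r<\rho(\tau)$, and $M(\rho(\sigma))\ge\frac12\min\{\sigma,1\}M(R)$. Applying~\eqref{eq:growth} with $r'=\rho(\sigma)$ and $r\uparrow\rho(\tau)$ gives $\frac12\min\{\sigma,1\}\le\kappa\tau e^{(\rho(\sigma)-\rho(\tau))/\beta}$. The left side of the claim equals $e^{\rho(\tau)-\rho(\sigma)}$.
\end{proof}

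Next we cut the circle open. Order the vertices cyclically by angle, breaking ties in a fixed way, and let $o$ be the oldest vertex. Relabel the vertices $0,1,\dots,n-1$ counterclockwise starting from $o$, and add a copy $n$ of $o$ at the end. Let $x_i$ be $e^{R/2}$ times the angle traveled from $0$ to $i$, so that $0=x_0\le x_1\le\dots\le x_n=2\pi e^{R/2}$. Let $H$ be the graph on $\{0,\dots,n\}$ in which $i<j$ are adjacent, written $i\sim j$, if $x_j-x_i\le g(w_i,w_j)$. The monotonicity of $g$ yields a property that is familiar from~\cite{BFM15,FM18} and that we call \emph{shielding}:
\begin{equation}\label{eq:shield}
\text{if $i\sim k$, the vertex $j$ lies strictly between $i$ and $k$, and $w_j\ge w_k$, then $i\sim j$.}
\end{equation}

\begin{lemma}\label{lem:unroll}
The graph $G=G_{M,R}(\theta)$ satisfies $\diam(G)\le2\diam(H)$.
\end{lemma}
\begin{proof}
Identifying $0$ with $n$ turns each edge of $H$ into an edge of $G$ or a loop. Conversely, if $i<j$ are adjacent in $G$ but not in $H$, then $x_i+(x_n-x_j)\le g(w_i,w_j)$. Since $o$ has the largest weight, $j\sim n$, and either $i=0$ or $i\sim0$. So two vertices that are connected in $G$ are either connected in $H$, or each of them is connected in $H$ to one of $0$ and $n$.
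\end{proof}

We now define \emph{gaps} recursively. The pair $(0,n)$ is a gap. The \emph{interior} of a gap $I=(a,b)$ is $\{a+1,\dots,b-1\}$. If the interior is nonempty, its oldest vertex $c$ is the \emph{pivot} of $I$, and $(a,c)$ and $(c,b)$ are gaps, the \emph{children} of $I$. The gaps form a binary tree, ordered by inclusion, and the endpoints of a gap are older than its interior vertices. The set $\calA(I)$ of \emph{ancestors} of $I$ consists of $0$, $n$ and the pivots of all gaps strictly containing $I$. It includes $a$ and $b$. Put
\[
N_I=b-a-1,\qquad \tau_I=\max\{T_a,T_b\},\qquad \mu_I=N_I\tau_I,\qquad
t_I=\min\{w_a,w_b\}=\omega(\tau_I),\qquad S_I=\sum_{a<y<b}w_y^2 .
\]
We call $\mu_I$ the \emph{mass} of $I$. If $I$ has pivot $c$, let $\xi_I=N_I(T_c-\tau_I)$.

An \emph{exploration} first reveals $o$ and $T_o$. A gap has been \emph{reached} once all its ancestors have been revealed. At each step, using only what has been revealed, the exploration selects a nonempty reached gap whose pivot is still unknown, and reveals the pivot and its clock. By induction and lack of memory, at every stage the unrevealed clocks are conditionally independent. Each of them is distributed as $\tau_J$ plus a standard exponential variable, where $J$ is the smallest reached gap containing the vertex. In particular, given the past, the pivot of the selected gap $J$ is uniform in its interior and $\xi_J$ is standard exponential. Since $\EE e^{\xi_J/2}=2$, the variables $\xi_J$ revealed during at most $k$ consecutive steps satisfy
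\begin{equation}\label{eq:xi}
\Pr\Big(\sum\xi_J>z\Big)\le2^ke^{-z/2}.
\end{equation}

\begin{lemma}\label{lem:mass}
Let $\mathcal D$ be a family of gaps contained in a gap $I$, none of which contains another. Then
\[
\sum_{J\in\mathcal D}\mu_J\le\mu_I+\sum_{J'}\xi_{J'},
\]
where $J'$ ranges over the gaps contained in $I$ that strictly contain a member of $\mathcal D$.
\end{lemma}
\begin{proof}
The children of a gap $J$ with pivot $c$ have total mass $(N_J-1)T_c\le\mu_J+\xi_J$. The claim follows by induction on $N_I$.
\end{proof}

\section{The upper bound on the diameter}\label{sec:upper}
We begin with a deterministic bound on distances in $H$ in terms of the tree of gaps. A gap $I=(a,b)$ is \emph{closed} if $a\sim b$ or if $a$ and $b$ have a common neighbor in $\calA(I)$. Otherwise it is \emph{open}. Which of the two holds is known as soon as $I$ has been reached. A \emph{bridge} of $I$ is a path $s,y_1,\dots,y_k,s'$ in $H$ such that $k\ge1$, all $y_i$ are interior to $I$, and $s,s'\in\calA(I)$ satisfy $s\le a$ and $s'\ge b$. A gap that has a bridge is \emph{bridged}; such a gap is nonempty.

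\begin{lemma}\label{lem:children}
Each child of a bridged gap is closed or bridged.
\end{lemma}
\begin{proof}
Let $s,y_1,\dots,y_k,y_{k+1}=s'$ be a bridge of $(a,b)$, and let $c$ be the pivot. By symmetry it suffices to consider $(a,c)$. Let $j$ be the first index with $y_j\ge c$.

If $j=1$, then $s\sim c$, either because $y_1=c$ or by shielding. If $s\neq a$, shielding also gives $s\sim a$. Hence $(a,c)$ is closed.

If $j\ge2$, then $y_1,\dots,y_{j-1}$ are interior to $(a,c)$. When $y_j\in\{c,s'\}$, the path $s,y_1,\dots,y_j$ is a bridge of $(a,c)$. Otherwise $c<y_j<b$, so $y_{j-1}\sim c$ by shielding, and $s,y_1,\dots,y_{j-1},c$ is a bridge.
\end{proof}

The next lemma is the test that a gap must pass in order to be crossed. Its conclusion makes no reference to the angles. From now on, $\delta=(4\pi)^{-2}$.

\begin{lemma}\label{lem:test}
If $I$ is open, then $t_I^2<2\pi e^{R/2}$. If $I$ is open and bridged, then $S_I\ge\delta t_I^2$.
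\end{lemma}
\begin{proof}
Let $I=(a,b)$, $t=t_I$ and $L=x_b-x_a$. Since $a\not\sim b$, we have $t^2\le w_aw_b<L\le2\pi e^{R/2}$.

Let $s,y_1,\dots,y_k,s'$ be a bridge, and suppose that $S_I<\delta t^2$. Then every interior weight is less than $t/(4\pi)$. Either $s=a$, or $s\sim a$ by shielding. As $I$ is open, in both cases $s\not\sim b$, so $x_b-x_s>w_st$. Therefore
\[
x_{y_1}-x_s\le\pi w_sw_{y_1}<\tfrac14(x_b-x_s),
\]
which gives $x_b-x_{y_1}>\frac34(x_b-x_s)\ge\frac34L$. Symmetrically, $x_{y_k}-x_a>\frac34L$. Adding these two inequalities, we get
\[
\tfrac12t^2<\tfrac12L<x_{y_k}-x_{y_1}\le\pi\sum_{i<k}w_{y_i}w_{y_{i+1}}\le\pi S_I<\pi\delta t^2,
\]
a contradiction.
\end{proof}

For a gap $I$, let $\calO(I)$ be the set of nonempty gaps $J\subseteq I$ such that every gap $J'$ with $J\subseteq J'\subseteq I$ is open. Set $Y(I)=|\calO(I)|$ if $I$ is bridged, and $Y(I)=0$ otherwise.

\begin{corollary}\label{cor:cross}
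If $I=(a,b)$ is bridged, then $S_J\ge\delta t_J^2$ for every $J\in\calO(I)$, and $d_H(a,b)\le2Y(I)+2$.
\end{corollary}
\begin{proof}
If $I$ is closed there is nothing to prove. Otherwise, by Lemma~\ref{lem:children} and induction, every member of $\calO(I)$ is bridged, and every child of a member is either a member or closed. The first claim now follows from Lemma~\ref{lem:test}. The children that are not members are $Y(I)+1$ consecutive closed gaps leading from $a$ to $b$, which proves the second.
\end{proof}

Fix $v\in\{1,\dots,n-1\}$, and let $h_v$ be the number of gaps that have $v$ in their interior. The \emph{spine} $\Sigma_v$ consists of $0$, $n$ and the pivots of these gaps, the last of which is $v$ itself. Consecutive vertices of the spine are the endpoints of $h_v+1$ gaps, which we call \emph{pockets}. Define
\[
D_v=2(h_v+1)+2\sum_{P\text{ pocket}}Y(P).
\]

\begin{lemma}\label{lem:spine}
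We have $\diam(H)\le2\max_vD_v$.
\end{lemma}
\begin{proof}
We first show that two vertices of $\Sigma_v$ that are connected in $H$ are at distance at most $D_v$. Define a graph $H^*$ on $\Sigma_v$ by joining two vertices if they are at distance at most $2$ in $H$, or if they are the endpoints of a bridged pocket. A path in $H^*$ has at most $h_v+1$ edges and uses each pocket at most once. By Corollary~\ref{cor:cross}, it therefore suffices to show that vertices of $\Sigma_v$ connected in $H$ are connected in $H^*$.

Consider an edge $yy'$ of $H$ with $y<y'$, whose ends are interior to different pockets $(a,b)$ and $(a',b')$. By shielding, $y\sim a'$ and $b\sim y'$, and then $b\sim a'$ unless $b=a'$. So we may replace this edge by a walk through $a'$ and $b$. It is thus enough to treat paths $s,y_1,\dots,y_k,s'$ with $s,s'\in\Sigma_v$, $k\ge1$, and all $y_i$ interior to a single pocket $P=(a,b)$.

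By shielding, each of $s,s'$ is equal or adjacent to the endpoint of $P$ on its own side. If they are on the same side of $P$, they are joined in $H^*$. Suppose instead that $s\le a$ and $s'\ge b$. A spine vertex to the left of $a$ that is not an ancestor of $P$ is interior to the sibling of $P$, and so is younger than $a$. Hence, if $s\notin\calA(P)$, shielding gives $a\sim y_1$. Likewise, if $s'\notin\calA(P)$, then $b\sim y_k$. In all cases $P$ is bridged, and $s,a,b,s'$ are connected in $H^*$.

Now let $z$ be an oldest vertex of a component of $H$, and let $v\in\{1,\dots,n-1\}$ belong to this component. We claim that $z\in\Sigma_v$. If not, $z$ is interior to a pocket, and a path from $z$ to $v$ leaves the interior of that pocket. By shielding, the component then contains an endpoint of the pocket, which is older than $z$. This proves the claim, so $d_H(v,z)\le D_v$. The vertices $0$ and $n$ lie on every spine. Hence every vertex of the component is within distance $\max_vD_v$ of $z$.
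\end{proof}

It remains to bound $Y(I)$. For the rest of this section assume that $\ind(M)<1$, and fix $\beta>1$, $\kappa$ and $r_0$ such that~\eqref{eq:growth} holds with $a=1/\beta$. Until Theorem~\ref{thm:upper}, assume also that $R\ge2r_0+4$. By Lemma~\ref{lem:test}, every open gap $J$ then has $\rho(\tau_J)>R/2-\log(2\pi)>r_0$, so Lemma~\ref{lem:decay} applies with $\tau=\tau_J$.

Let $K=240$, and fix $B\ge1$ so large that
\begin{equation}\label{eq:B}
\varepsilon:=\Big(\frac{2\kappa}{B}\Big)^\beta\quad\text{and}\quad
\eta:=\frac{\beta}{\beta-1}K(2\kappa)^\beta B^{1-\beta}\quad\text{satisfy}\quad\varepsilon+e\eta\le\frac\delta2 .
\end{equation}
This is where $\beta>1$ is needed. A gap $J$ is \emph{early} if $\tau_J\le1/B$, and \emph{late} otherwise. It is \emph{large} if $\mu_J>K$, and \emph{small} otherwise. A nonempty gap $J$ that is open, early and small is \emph{quiet} if the clock of its pivot is at least $B\tau_J$.

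Suppose that an exploration has reached a gap $I$ without revealing any of its interior vertices, and let $\calF_0$ be the information revealed so far. In the next two lemmas all probabilities are conditional on $\calF_0$. We continue the exploration by selecting the early members $J_1,\dots,J_\ell$ of $\calO(I)$ in breadth-first order. This is a legitimate exploration, because a gap containing an early gap is early, and because openness is known once a gap is reached. Let $\calF_i$ be the information after $i$ steps, and let $\calQ_i$ be the set of quiet gaps among those selected in the first $i$ steps. For $i>\ell$ nothing changes.

A quiet gap is unlikely to pass the test of Lemma~\ref{lem:test}. The following lemma shows that these small probabilities multiply, although the gaps may be nested.

\begin{lemma}\label{lem:quiet}
For every integer $m\ge1$ and every $q\ge0$,
\[
\Pr\big(I\text{ is bridged and }|\calQ_m|\ge q\big)\le e^{-\delta q/2}.
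\]
\end{lemma}
\begin{proof}
Let $Z_i=\sum_{J\in\calQ_i}S_J/t_J^2$. We claim that, on the event that $J_i$ exists and is quiet,
\begin{equation}\label{eq:step}
\EE\big[e^{Z_i}\mid\calF_i\big]\le e^{\delta/2}\,\EE\big[e^{Z_{i-1}}\mid\calF_i\big].
\end{equation}
Off this event, $Z_i=Z_{i-1}$. So~\eqref{eq:step} implies that $e^{-\delta|\calQ_i|/2}\,\EE[e^{Z_i}\mid\calF_i]$ is a supermartingale, and hence $\EE\exp(Z_m-\delta|\calQ_m|/2)\le1$. If $I$ is bridged, then $Z_m\ge\delta|\calQ_m|$ by Corollary~\ref{cor:cross}, and the lemma follows from Markov's inequality.

To prove~\eqref{eq:step}, write $J=J_i$, $\tau=\tau_J$ and $t=t_J$, and let $c$ be the pivot of $J$. Since $J$ is quiet and $B\tau\le1$, Lemma~\ref{lem:decay} shows that
\begin{equation}\label{eq:light}
w_y^2\le\varepsilon t^2\qquad\text{for every $y$ interior to $J$.}
\end{equation}
Given $\calF_i$, the clock of an interior vertex $y\ne c$ stochastically dominates $B\tau$ plus a standard exponential variable, whose density is at most $1$. By Lemma~\ref{lem:decay} again,
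\begin{equation}\label{eq:mean}
\sum_{y\ne c}\EE\Big[\frac{w_y^2}{t^2}\,\Big|\,\calF_i\Big]
\le N_J(2\kappa\tau)^\beta\Big(\int_{B\tau}^1\frac{d\sigma}{\sigma^\beta}+1\Big)
\le(2\kappa)^\beta\mu_J\Big(\frac{B^{1-\beta}}{\beta-1}+\tau^{\beta-1}\Big)\le\eta .
\end{equation}

Write $Z_{i-1}=\sum_y\lambda_yw_y^2$, where $\lambda_y$ is the sum of $t_{J'}^{-2}$ over those $J'\in\calQ_{i-1}$ that have $y$ in their interior. The coefficients $\lambda_y$ are $\calF_i$-measurable. If $y$ is interior to $J$, the members of $\calQ_i$ containing $y$ form a chain whose smallest element is $J$. By~\eqref{eq:light}, applied to the pivots along this chain, $t_{J'}^2$ shrinks by a factor of at least $1/\varepsilon$ from each member to the next smaller one. Consequently,
\[
(\lambda_y+t^{-2})w_y^2\le\varepsilon+\varepsilon^2+\dots\le1 .
\]
The weights are independent given $\calF_i$, so the ratio of the two expectations in~\eqref{eq:step} equals
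\[
e^{w_c^2/t^2}\prod_{y\ne c}\frac{\EE[\exp((\lambda_y+t^{-2})w_y^2)\mid\calF_i]}{\EE[\exp(\lambda_yw_y^2)\mid\calF_i]},
\]
the product being over the interior of $J$. Each denominator is at least $1$. By the mean value theorem, each numerator exceeds its denominator by at most $e\,\EE[w_y^2/t^2\mid\calF_i]$. By~\eqref{eq:light}, \eqref{eq:mean} and~\eqref{eq:B}, the ratio is at most $\exp(\varepsilon+e\eta)\le e^{\delta/2}$.
\end{proof}

We can now prove the main lemma. It rests on the fact that a long exploration meets many quiet gaps.

\begin{lemma}\label{lem:main}
There are constants $\lambda>0$ and $A_1$, depending only on $M$, such that $\EE\,e^{\lambda Y(I)}\le e^{A_1+\mu_I}$.
\end{lemma}
\begin{proof}
Let $p=e^{-BK}$ and $c_1=\delta p/8$. We show that for every integer $m>\mu_I$,
\begin{equation}\label{eq:tail}
\Pr\big(Y(I)>4Bm\big)\le4e^{-c_1m}.
\end{equation}
With $\lambda=c_1/(8B)$ this gives $\EE\,e^{\lambda Y(I)}\le e^{\mu_I+1}+\sum_{m\ge1}4e^{-c_1(m-1)/2}$, which proves the lemma.

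Call a gap $J$ \emph{balanced} if each of its children has at least $N_J/4$ interior vertices. A large early gap has $N_J>K$. So, given the past, it turns out to be balanced with probability at least $\frac13$ when selected. A small gap $J_i$ is quiet if $\xi_{J_i}\ge(B-1)\mu_{J_i}$, which has conditional probability at least $p$. Consider the following events, which concern the gaps $J_i$ with $i\le\min\{\ell,m\}$.
\begin{itemize}
\item[(a)] The sum of the $\xi_{J_i}$ exceeds $2m$.
\item[(b)] At least $m/2$ of the gaps are large, but at most $m/20$ are both large and balanced.
\item[(c)] At least $m/2$ of the gaps are small, but fewer than $pm/4$ are quiet.
\item[(d)] The gap $I$ is bridged, and at least $pm/4$ of the gaps are quiet.
\end{itemize}
Event (a) has probability at most $(2/e)^m$ by~\eqref{eq:xi}. Comparison with binomial variables with $\lceil m/2\rceil$ trials, together with Chernoff's bound, shows that (b) and (c) have probability at most $e^{-m/25}$ and $e^{-pm/16}$. Event (d) has probability at most $e^{-c_1m}$ by Lemma~\ref{lem:quiet}. Each of the four bounds is at most $e^{-c_1m}$. Assume that none of the events occurs and that $I$ is bridged. It remains to show that $|\calO(I)|\le4Bm$.

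Let $\mathcal B$ be the set of large balanced gaps among those under consideration. They have $2|\mathcal B|$ children, each of mass greater than $K/4$. To each child that contains a member of $\mathcal B$, assign a maximal such member. This assignment is injective, so at least $|\mathcal B|$ of the children contain no member of $\mathcal B$. None of these children contains another. By Lemma~\ref{lem:mass} and the failure of (a),
\[
|\mathcal B|K/4\le\mu_I+2m\le3m,\qquad\text{that is,}\qquad|\mathcal B|\le m/20 .
\]
Since (b) fails, fewer than $m/2$ of the gaps are large. Since (c) and (d) fail, fewer than $m/2$ are small. Hence $\ell<m$.

Finally, each maximal late member of $\calO(I)$ is $I$ itself or a child of some $J_i$. By Lemma~\ref{lem:mass}, these gaps have total mass at most $3m$. A late gap $J$ contains exactly $N_J\le B\mu_J$ nonempty gaps, one for each interior vertex. Therefore $|\calO(I)|\le\ell+3Bm\le4Bm$.
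\end{proof}

The bound on the diameter follows by summing over the pockets.

\begin{theorem}\label{thm:upper}
If $\ind(M)<1$, there is a constant $A=A(M)$ such that, for all $n\ge2$, all $R>0$ with $M(R)>0$, all $\theta\in[0,2\pi)^n$ and all $x\ge0$,
\[
\Pr\big(\diam(G_{M,R}(\theta))>A(\log n+x)\big)\le e^{-x}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:geometry}, vertices at angular distance at most $e^{-R/2}$ are adjacent. So if $R<2r_0+4$, the graph is covered by a bounded number of cliques and its diameter is bounded. Assume that $R\ge2r_0+4$. Fix a label $v\in\{1,\dots,n-1\}$ and $y\ge1$, and explore the $h_v$ gaps that have $v$ in their interior.

For $1\le j<n-v$, the vertex $v+j$ belongs to $\Sigma_v$ exactly when it is the oldest of $v,\dots,v+j$. These events are independent and have probabilities $1/(j+1)$. The number $h^+$ of them that occur thus satisfies $\EE e^{2h^+}\le n^{e^2-1}\le n^7$. The same holds to the left of $v$, so $\EE e^{h_v}\le en^7$ by the Cauchy--Schwarz inequality. With $k=\lceil y+7\log n+1\rceil$, we get $\Pr(h_v>k)\le e^{-y}$.

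The mass of $(0,n)$ is at most $nT_o$, a standard exponential variable, so it exceeds $y$ with probability at most $e^{-y}$. By~\eqref{eq:xi}, the sum of the $\xi_J$ over the first $\min\{h_v,k\}$ explored gaps exceeds $4k$ with probability at most $(2e^{-2})^k\le e^{-y}$. By Lemma~\ref{lem:mass}, with probability at least $1-3e^{-y}$,
\[
h_v\le k\qquad\text{and}\qquad\sum_P\mu_P\le y+4k,
\]
where $P$ ranges over the pockets.

At the end of this exploration all pockets have been reached, and none of their interior vertices has been revealed. The variable $Y(P)$ is determined by the ancestors and the interior clocks of $P$, so the $Y(P)$ are conditionally independent. By Lemma~\ref{lem:main} and Markov's inequality, with conditional probability at least $1-e^{-y}$,
\[
\lambda\sum_PY(P)\le A_1(h_v+1)+\sum_P\mu_P+y .
\]
Altogether, $\Pr(D_v>A_2(\log n+y))\le4e^{-y}$ for a constant $A_2=A_2(M)$. Take $y=x+\log(4n)$ and a union bound over $v$. Since $\diam(G_{M,R}(\theta))\le4\max_vD_v$ by Lemmas~\ref{lem:unroll} and~\ref{lem:spine}, the theorem follows.
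\end{proof}

\section{The lower bound on the diameter}\label{sec:lower}
In this section $\ind(M)\ge1$. We space the vertices so that consecutive ones are just adjacent, whatever their radii. It then suffices to find many places that no long edge passes over. Counting such places is a standard way to bound distances in one dimension; see for instance~\cite{BB01}.

\subsection{Two estimates}
The first estimate provides values of $R$ for which the weights are essentially no heavier than in the case $\alpha=1$.

\begin{lemma}\label{lem:chooseR}
For all $\zeta,y_0,R_0>0$ there is $R\ge R_0$ with $M(R)>0$ such that the weight $w$ of a vertex satisfies
\[
\Pr(w^2>x)\le\frac{1+\zeta}{x}\qquad\text{for all }1\le x\le e^{y_0}.
\]
\end{lemma}
\begin{proof}
Choose $\epsilon\in(0,1)$ with $e^{\epsilon y_0}\le1+\zeta$, and $r_0\ge R_0+y_0$ with $M(r_0)>0$. Let $f(r)=\log M(r)-(1-\epsilon)r$. Since $\ind(M)>1-\epsilon$, there are $r_0\le r<r'$ with $f(r')>f(r)+y_0$. The function $f$ is upper semicontinuous, so it attains its maximum over $[r,r']$ at some point $R$.

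Let $0\le y\le y_0$. If $R-y\ge r$, then $f(R-y)\le f(R)$, and hence $M(R-y)\le e^{-(1-\epsilon)y}M(R)$. If $R-y<r$, then $M(R-y)\le M(r)\le e^{-y_0}M(R)$. In both cases $\Pr(w^2>e^y)\le M(R-y)/M(R)\le(1+\zeta)e^{-y}$.
\end{proof}

For the second estimate, let $k$ be large and $1\le\gamma\le1+3/k$. Let $X_1,\dots,X_k$ be independent, with $\Pr(X_i>x)=\gamma/x$ for $x\ge\gamma$. Define a graph $\Gamma$ on $\{1,\dots,k\}$ by joining $i\neq i'$ when $(i-i')^2\le X_iX_{i'}$. Call $j\in\{1,\dots,k-1\}$ a \emph{bottleneck} if every edge $ii'$ with $i\le j<i'$ has length $i'-i$ less than $10$.

The obvious way to create a bottleneck is to require $X_i$ to be smaller than about $2|i-j|$ for all $i$. This has probability of order $1/k$, which is the borderline case of Shepp's covering problem~\cite{She72}, and it yields only a bounded number of bottlenecks on average. We gain a power of $k$ by allowing exceptions at each of logarithmically many scales.

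\begin{lemma}\label{lem:bottleneck}
There is an absolute constant $c_2>0$ such that, for all large $k$, the expected number of bottlenecks is at least $k^{c_2}$.
\end{lemma}
\begin{proof}
Fix $j\in[k/4,3k/4]$ and put $s_i=|i-j-\frac12|$. Call $i$ \emph{left} if $i\le j$, and \emph{right} otherwise. Let $a_l=512^l$, and let $L$ be the largest integer with $2a_L\le k/4$, so that $L\ge\frac17\log k$ for large $k$. For $1\le l\le L$, the \emph{left window} $l$ consists of the $a_l$ left vertices with $s_i\in[a_l,2a_l]$. The \emph{right window} $l$ consists of the right vertices with $s_i\in[a_l/16,16a_l]$. All windows are disjoint. For $\Lambda\subseteq\{1,\dots,L\}$, let $E_\Lambda$ be the event that:
\begin{itemize}
\item for each $l\in\Lambda$, all vertices of the left window $l$ have $X_i<8a_l$, and at least one has $X_i\ge2s_i$;
\item for each $l\in\Lambda$, all vertices of the right window $l$ have $X_i<s_i/4$;
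\item all remaining vertices have $X_i<\max\{2s_i,4\}$.
\end{itemize}
The events $E_\Lambda$ are disjoint, since the left windows determine $\Lambda$.

We check that $E_\Lambda$ makes $j$ a bottleneck. Take a left vertex and a right vertex, with values $(s,X)$ and $(s',X')$. They are adjacent when $(s+s')^2\le XX'$, and we always have $X'<\max\{2s',4\}$. Suppose first that $X<\max\{2s,4\}$. If $s,s'>2$, then $XX'<4ss'\le(s+s')^2$, so there is no edge. If one of $s,s'$ is less than $2$, an edge forces the other to be less than $8$, so its length is less than $10$. In the remaining case the left vertex lies in a window $l\in\Lambda$. With $a=a_l$ we have $s\ge a$ and $X<8a$, and
\[
XX'<\begin{cases}
2as' & \text{if } a/16\le s'\le16a,\\
16as' & \text{if } s'>2\text{ and } s'\notin[a/16,16a],\\
32a & \text{if } s'<2.
\end{cases}
\]
Each of these bounds is less than $(a+s')^2$, so again there is no edge.

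We may assume $\gamma\le2$. Using $1-u\ge e^{-u-u^2}$ for $0\le u\le\frac12$, we obtain
\[
\Pr(E_\emptyset)\ge2^{-4}\prod_{i:\,s_i>2}\Big(1-\frac{\gamma}{2s_i}\Big)=\Omega(k^{-\gamma})=\Omega(1/k).
\]
Adding an index $l$ to $\Lambda$ multiplies the probability by one factor for each of the two windows. The factor for the left window is
\[
\prod_i\Big(1+\frac{\Pr(2s_i\le X_i<8a_l)}{\Pr(X_i<2s_i)}\Big)-1\ge a_l\Big(\frac1{4a_l}-\frac1{8a_l}\Big)=\frac18 .
\]
In the right window we have $s_i\ge32$ and $\sum_i1/s_i<6$, so its factor is at least $\prod_i(1-8/s_i)\ge e^{-96}$. Hence, with $c_0=e^{-96}/8$,
\[
\Pr(j\text{ is a bottleneck})\ge\sum_\Lambda c_0^{|\Lambda|}\,\Pr(E_\emptyset)=(1+c_0)^L\,\Omega(1/k).
\]
Summing over $j$ proves the lemma for any $c_2<\frac17\log(1+c_0)$.
\end{proof}

\subsection{The existence of a component of polynomial diameter}
To pass from an expectation to a statement that holds a.a.s., we use many independent copies of $\Gamma$, placed far apart on the circle.

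\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. If $\ind(M)\ge1$, then there are $R=R(n)$ and $\theta=\theta(n)\in[0,2\pi)^n$ such that a.a.s.\ $\diam(G_{M,R}(\theta))\ge n^c$.
\end{theorem}
\begin{proof}
Let $k=\lfloor n^{1/3}\rfloor$, $\zeta=1/n$ and $\gamma=(1+\zeta)^2$. Let $\Delta=e^{-R/2}g(1,1)$, so that two vertices at angular distance $\Delta$ are always adjacent. By~\eqref{eq:phiR}, $\sin(\Delta/2)=e^{-R/2}/(1+e^{-R})$. Hence there is $R_0=R_0(n)$ such that, for all $R\ge R_0$,
\begin{equation}\label{eq:flat}
n^4\Delta\le\pi\qquad\text{and}\qquad(1+\zeta)e^{R/2}\sin(j\Delta/2)\ge j\quad\text{for }1\le j\le n^4 .
\end{equation}
Choose $R$ by Lemma~\ref{lem:chooseR}, with $y_0=2\log n$.

Split the vertices into blocks of size $k$, with possibly one smaller block. There are at least $k^2$ full blocks. Give vertex $v$ the angle $j_v\Delta$, where the integers $j_v\in[0,n^4]$ are consecutive within each block and differ by more than $n^2$ between blocks. Every block induces a connected subgraph.

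Generate $w_v^2$ as the upper $U_v$-quantile of its distribution, where the $U_v$ are independent and uniform on $(0,1)$, and set $X_v=\gamma/U_v$. With probability at least $1-\gamma/n$, all $X_v$ are at most $n^2$. On this event, the choice of $R$ gives $(1+\zeta)w_v^2\le X_v$ for all $v$. By Lemma~\ref{lem:geometry} and~\eqref{eq:flat}, adjacent vertices $u,v$ then satisfy
\[
|j_u-j_v|\le(1+\zeta)w_uw_v\le\sqrt{X_uX_v}\le n^2 .
\]
So every block is a component, and every full block is a subgraph of the copy of $\Gamma$ defined by its variables $X_v$. A path between the two ends of a block passes over each bottleneck, and a single edge passes over at most $9$ of them. The diameter of the block is therefore at least one ninth of its number of bottlenecks.

This number is at most $k$ and has expectation at least $k^{c_2}$ by Lemma~\ref{lem:bottleneck}. For large $k$ it is thus at least $k^{c_2}/2$ with probability at least $1/k$. The copies of $\Gamma$ are independent, so with probability at least $1-e^{-k}$ one of them has this many bottlenecks. The theorem follows with $c=c_2/4$.
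\end{proof}

\begin{remark}
For $M=M_1$ one can keep the usual scaling $R=2\log n+C$, at the price of a smaller $c$. Indeed, $M_1(R-y)\le e^{-y}M_1(R)$ for all $R$ and $y\in[0,R]$, so Lemma~\ref{lem:chooseR} is not needed, and~\eqref{eq:flat} holds for large $n$ with $n'=\lfloor n^{1/10}\rfloor$ in place of $n$. Apply the construction to $n'$ vertices, and give all other vertices the angle $\pi$. A.a.s.\ the former have weight at most $n^{0.1}$ and the latter at most $n^{0.6}$, so by Lemma~\ref{lem:geometry} no edge joins the two groups. In particular, the logarithmic bound of~\cite{MS19} for $\alpha=1$ and large average degree does not extend to arbitrary angles.
\end{remark}

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} gives the announced dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $D_M(n)=\sup_{R,\theta}\EE\diam(G_{M,R}(\theta))$. If $\ind(M)<1$, then $D_M(n)=O(\log n)$. If $\ind(M)\ge1$, then $D_M(n)=\Omega(n^c)$.
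\end{corollary}

\section{Conclusion}
The logarithmic diameter of random hyperbolic graphs with $\alpha<1$ is a consequence of the radial distribution alone, and the condition $\ind(M)<1$ describes exactly when a radial distribution guarantees it. Our constant $A$ grows very quickly as $\alpha$ approaches $1$, and we have made no attempt to find its true order, or the best exponent $c$.

The proof relies on shielding, and so on the linear order of the angles and on the threshold rule for edges. We do not know whether Theorem~\ref{thm:upper} survives when each edge is deleted independently with a small probability. Nor do we know whether it holds when the circle is replaced by an arbitrary metric space, with $u$ and $v$ adjacent if their distance is at most $w_uw_v$.

\end{document}
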